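# A short proof of relaxation and absence of the Lavrentiev gap for extended-valued integrands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertin and Treu proved that $\int_\Omega f(\nabla u)$ has no Lavrentiev gap for a class of superlinear Borel integrands that may be nonconvex, discontinuous and infinite almost everywhere. We give a short, self-contained proof. Boundary values are restored by clamping the boundary datum between finitely many shifted mollifications. Nonconvexity is handled by a rescaled Legendre transform and one integration by parts. The argument also gives a stronger theorem: there is no gap whenever $f^{**}$ is real-valued.

## 1. The result

Let $\Omega\subset\mathbb R^N$ be a bounded open Lipschitz set, let $\varphi\in W^{1,\infty}(\Omega)$, and let $f:\mathbb R^N\to\mathbb R\cup\{+\infty\}$ be Borel. Write $g=f^{**}$ for the supremum of the affine minorants of $f$, and set
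$$F(u)=\int_\Omega f(\nabla u)\,dx,\qquad G(u)=\int_\Omega g(\nabla u)\,dx .$$
As usual, $W_0^{1,\infty}(\Omega)$ consists of the Lipschitz functions vanishing on $\partial\Omega$. We call $f$ *superlinear* if $f(\xi)/|\xi|\to+\infty$ as $|\xi|\to\infty$.

**Theorem 1.** *Assume that $f^{**}$ is real-valued, and let $u\in\varphi+W_0^{1,1}(\Omega)$.*

**(a)** *There are $u_n\in\varphi+W_0^{1,\infty}(\Omega)$ with $u_n\to u$ in $L^1(\Omega)$ and $F(u_n)\to G(u)$. Consequently,*
$$\inf_{\varphi+W_0^{1,\infty}(\Omega)}F=\inf_{\varphi+W_0^{1,1}(\Omega)}F=\inf_{\varphi+W_0^{1,1}(\Omega)}G .$$

**(b)** *If $f$ is superlinear, the sequence can be chosen to converge weakly in $W^{1,1}(\Omega)$. If moreover $u$ is Lipschitz, it can be chosen to converge weakly-∗ in $W^{1,\infty}(\Omega)$.*

### Previous results

Relaxation of continuous integrands is classical [11, Ch. X]. For convex integrands without growth conditions, the absence of a gap on Lipschitz domains was proved by Bousquet, Mariconda and Treu [5], with extensions in [4, 6]. Bertin [1] and Bertin and Huguet [2] treat finite-valued integrands that may be nonconvex and discontinuous in the gradient. De Arcangelis [10] studies the $L^1$-relaxation of extended-valued Borel integrands when $\Omega$ is convex.

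To my knowledge, the best result for the present Dirichlet problem with extended-valued nonconvex $f$ is that of Bertin and Treu [3, Theorems 4.2–4.4], and theirs is its only proof. They obtain the conclusions of Theorem 1 under three hypotheses:

1. The integrand $f$ is superlinear.
2. Wherever $f^{**}(\xi)\ne f(\xi)$, the value $f^{**}(\xi)$ is attained as $\sum\alpha_if(\xi_i)$ by a nondegenerate convex combination $\xi=\sum\alpha_i\xi_i$.
3. Every ball lies in a simplex at whose vertices $f=f^{**}<+\infty$.

Hypothesis 3 alone makes the convex function $f^{**}$ real-valued. Thus Theorem 1 contains their main theorem [3, Theorem 4.3], as well as their Theorems 3.1, 4.2 and 4.4. It removes hypothesis 2, weakens hypothesis 3, and uses hypothesis 1 only in part (b).

### What is new in the proof

As in [3], we first replace $u$ by a Lipschitz function while controlling $G$, and then pass from $G$ to $F$.

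The first step is quoted in [3] from [4, 6]. Here it is proved by one explicit formula, (3) below. This requires no partition of unity and no reduction to bounded functions.

For the second step, [3] inserts pyramids at points where $u$ is differentiable, distinguishing cases according to the dimension of the simplex in hypothesis 2. The lower-dimensional case needs long cylinders, a second pyramid construction near their ends, and boundary flux estimates. Here a single function $h$ works in every small ball, whatever $\nabla u$ is. There are no cases and no linearization of $u$, and the whole energy estimate is (8)–(9).

Several ingredients have a history. Shifted mollifiers and truncation between barriers are standard; see [7] for a recent use of the latter. Replacing $u$ by its minimum with a convex piecewise affine function, and then exhausting the domain, follows the method of Cellina [8] and Friesecke [13], as developed in [3] and its references. Rescaled Legendre transforms are the kernels of the Hopf–Lax formula, and were used as comparison functions by Cellina [9] and by Fiaschi and Treu [12]. The new points are formula (3) and the use of these transforms in place of pyramids. The proof below uses only textbook facts, and no result of the papers just cited.

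## 2. Conventions

We extend Lipschitz functions on $\Omega$ to Lipschitz functions on $\mathbb R^N$. We repeatedly use *locality*: two Sobolev functions have the same gradient almost everywhere on the set where they agree.

Subtracting an affine minorant from $f$ changes $F$ and $G$ by the same constant on $\varphi+W^{1,1}_0(\Omega)$, and preserves superlinearity. So we assume from now on that
$$0\le g\le f .$$
The function $g$ is finite and convex, hence continuous. It is given by the usual formula
$$g(\xi)=\inf\Big\{\sum_i\alpha_if(a_i):\ \xi=\sum_i\alpha_ia_i,\ \ \alpha_i>0,\ \sum_i\alpha_i=1\Big\},\tag{1}$$
where the sums are finite. Indeed, $\{f<\infty\}$ lies in no closed half-space, since $g$ would be infinite outside that half-space. Its convex hull is therefore $\mathbb R^N$. So the right side of (1), which is the largest convex minorant of $f$, is finite, and hence is the supremum of its affine minorants.

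The only geometric property of $\Omega$ that we need is the following. There is a finite set $Z\subset\mathbb R^N$ such that, for all small $\delta>0$,
$$\text{for every }x\in\partial\Omega\text{ there is }z\in Z\text{ with }B(x+\delta z,\delta)\cap\Omega=\emptyset.\tag{2}$$
To see this, note that near a given boundary point $\Omega$ is the region below an $M$-Lipschitz graph. If $e$ is the upward unit vector, then $z=(M+1)e$ works for all nearby $x\in\partial\Omega$ and all small $\delta$. Compactness of $\partial\Omega$ gives (2).

## 3. From Sobolev to Lipschitz functions

**Proposition 2.** *If $u\in\varphi+W_0^{1,1}(\Omega)$ and $G(u)<\infty$, there are $v_n\in\varphi+W_0^{1,\infty}(\Omega)$ with $v_n\to u$ in $L^1(\Omega)$ and $G(v_n)\to G(u)$.*

*Proof.* Extend $u$ by $\varphi$ outside $\Omega$. Then $u\in W^{1,1}_{\rm loc}(\mathbb R^N)$ and $g(\nabla u)\in L^1_{\rm loc}(\mathbb R^N)$. Fix a smooth probability density $\rho$ supported in the unit ball. For $z\in Z$ put
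$$S_\delta^zw(x)=\int w(x+\delta z+\delta y)\,\rho(y)\,dy .$$
This is mollification with a shifted kernel. Thus $S^z_\delta$ commutes with $\nabla$, and for $w\in L^1_{\rm loc}$ the smooth functions $S_\delta^zw$ converge to $w$ a.e. and in $L^1_{\rm loc}$. Throughout, $\delta=1/n\to0$.

With $c=\operatorname{Lip}(\varphi)\,(1+\max_{z\in Z}|z|)$, define
$$u_\delta^-=\min_{z\in Z}S_\delta^zu-c\delta,\qquad u_\delta^+=\max_{z\in Z}S_\delta^zu+c\delta,\qquad v_\delta=\max\{u_\delta^-,\min\{\varphi,u_\delta^+\}\}.\tag{3}$$
The function $v_\delta$ is Lipschitz on $\overline\Omega$. It lies between $u_\delta^-$ and $u_\delta^+$, so $v_\delta\to u$ a.e. and in $L^1(\Omega)$.

*Boundary values.* Let $x\in\partial\Omega$ and take $z$ from (2). Then $S_\delta^zu(x)$ is an average of values of $\varphi$ on $B(x+\delta z,\delta)$, so $|S_\delta^zu(x)-\varphi(x)|\le c\delta$. Hence $u_\delta^-(x)\le\varphi(x)\le u_\delta^+(x)$, which gives $v_\delta(x)=\varphi(x)$.

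*Energy.* By locality, at a.e. point of $\Omega$,
$$\text{either}\quad\nabla v_\delta=S_\delta^z\nabla u\ \text{ for some }z\in Z,\qquad\text{or}\quad v_\delta=\varphi\ \text{ and }\ \nabla v_\delta=\nabla\varphi .\tag{4}$$
At a.e. point of $\{u\ne\varphi\}$, the second alternative fails for small $\delta$, because $v_\delta\to u$. At a.e. point of $\{u=\varphi\}$, we have $\nabla\varphi=\nabla u$. Therefore $\nabla v_\delta\to\nabla u$ a.e., and so $g(\nabla v_\delta)\to g(\nabla u)$ a.e. By (4) and Jensen's inequality,
$$0\le g(\nabla v_\delta)\le g(\nabla\varphi)+\sum_{z\in Z}S_\delta^z\big(g(\nabla u)\big).$$
The right side converges in $L^1(\Omega)$, so the functions $g(\nabla v_\delta)$ are equi-integrable. Hence $G(v_\delta)\to G(u)$. ∎

## 4. From $f^{**}$ to $f$

We use the Legendre transform of the restriction of $f$ to a finite set. The set is chosen so that Fenchel's inequality nearly holds on a given ball.

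**Lemma 3.** *For $r,\varepsilon>0$ there is a finite set $A\subset\{f<\infty\}$ such that the function*
$$h(p)=\max_{a\in A}\big(p\cdot a-f(a)\big)$$
*satisfies*
$$p\cdot\xi-h(p)\le g(\xi)+\varepsilon\qquad\text{for all }p\in\mathbb R^N,\ |\xi|\le r.\tag{5}$$

*Proof.* Cover $\overline B(0,r)$ by finitely many closed cubes, on each of which $g$ oscillates by at most $\varepsilon/2$. By (1), each vertex $\eta$ of these cubes is a convex combination $\sum\alpha_ia_i$ with $\sum\alpha_if(a_i)\le g(\eta)+\varepsilon/2$. Let $A$ consist of all the points $a_i$ so chosen.

Given $p$ and $\xi$, a cube containing $\xi$ has a vertex $\eta$ with $p\cdot\eta\ge p\cdot\xi$. For this vertex,
$$h(p)\ge\sum\alpha_i\big(p\cdot a_i-f(a_i)\big)\ge p\cdot\eta-g(\eta)-\tfrac\varepsilon2\ge p\cdot\xi-g(\xi)-\varepsilon.\qquad∎$$

**Proposition 4.** *Let $u:\mathbb R^N\to\mathbb R$ be $L$-Lipschitz and let $0<\varepsilon\le1$. There is $v\in u+W_0^{1,\infty}(\Omega)$ with*
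$$\|v-u\|_\infty\le\varepsilon,\qquad F(v)\le G(u)+(N+1)\varepsilon|\Omega| .$$
*Moreover $f(\nabla v)\le R(1+|\nabla v|)$ a.e. in $\Omega$, where $R$ depends only on $L$ and $g$.*

*Proof.* Take $A$ and $h$ from Lemma 3 with $r=L+1$. Set
$$C=1+\max_{|\xi|\le L+1}g(\xi),\qquad R=C+1,\qquad K=L+\max_{a\in A}|a| .$$
Choosing $\xi$ of length $L+1$ in the direction of $p$ in (5), and recalling that $f\ge0$, we get
$$h(p)\ge(L+1)|p|-C,\qquad h(0)\le0.\tag{6}$$

*Step 1: a modification on a fixed fraction of any ball.* Let $B=\overline B(y,Rt)$ with $0<t\le1$. Put
$$p(x)=\frac{x-y}{t},\qquad w(x)=u(x)-t\,h(p(x)).$$
The function $w$ is $K$-Lipschitz, and (6) gives
$$w(x)-w(y)\le t\,(C-|p(x)|).\tag{7}$$
Hence $w$ attains its maximum $m$ over $\mathbb R^N$. Define
$$E=\{w\ge m-\varepsilon t\},\qquad \psi=(w-m+\varepsilon t)^+ .$$
Geometrically, we lower the graph of $t\,h(p(\cdot))$ until it touches the graph of $u$, and then lower it by a further $\varepsilon t$. The minimum of the two functions is then $u-\psi$.

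The function $\psi$ is $K$-Lipschitz, vanishes outside $E$, and satisfies $0\le\psi\le\varepsilon t$. On $E$ we have $w\ge w(y)-t$, so $|p|\le R$ there by (7). Thus $E$ is a compact subset of $B$. It also contains the ball of radius $\varepsilon t/K$ around a maximum point of $w$. Therefore
$$|E|\ge\theta|B|,\qquad\text{where }\theta=\Big(\frac{\varepsilon}{KR}\Big)^N\text{ does not depend on }B .$$

*Step 2: its energy.* On $E$, the function $u-\psi$ equals $t\,h(p(\cdot))$ plus a constant. By locality, at a.e. $x\in E$ its gradient is a vector $a\in A$ attaining the maximum that defines $h(p(x))$. Using (5) with $\xi=\nabla u(x)$, we obtain a.e. on $E$
$$f(\nabla u-\nabla\psi)=p\cdot(\nabla u-\nabla\psi)-h(p)\le g(\nabla u)+\varepsilon-p\cdot\nabla\psi .\tag{8}$$
Since $\psi$ is supported in $E$ and $\operatorname{div}p=N/t$, integration by parts on $\mathbb R^N$ gives
$$-\int_Ep\cdot\nabla\psi=\frac Nt\int_E\psi\le N\varepsilon|E| .\tag{9}$$
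Hence
$$\int_Ef(\nabla u-\nabla\psi)\le\int_Eg(\nabla u)+(N+1)\varepsilon|E| .\tag{10}$$

*Step 3: repetition.* Every bounded open set $U$ contains finitely many disjoint closed balls of radius at most $1$ and total measure at least $c_N|U|$, where $c_N>0$ depends only on $N$. (Take the cubes of a fine grid that lie in $U$, and in each a concentric ball of radius one quarter of the side.) Apply Step 1 in these balls and remove the resulting sets $E$ from $U$. What remains is open and has measure at most $(1-c_N\theta)|U|$.

Start with $U=\Omega$ and repeat, always with the same $u$ and $h$. This yields disjoint compact sets $E_k\subset\Omega$ that cover almost all of $\Omega$, with associated functions $\psi_k$. The function $\sup_k\psi_k$ is $K$-Lipschitz, takes values in $[0,\varepsilon]$, vanishes outside $\Omega$, and equals $\psi_k$ on $E_k$. Put
$$v=u-\sup_k\psi_k .$$
By locality, $\nabla v=\nabla u-\nabla\psi_k$ a.e. on $E_k$. Summing (10) over $k$ gives the bound on $F(v)$.

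Finally, the equality in (8), together with $|p|\le R$ and $h\ge-C$, gives $f(\nabla v)\le R|\nabla v|+C\le R(1+|\nabla v|)$ a.e. ∎

## 5. Proof of Theorem 1

**Lower bound.** We recall the standard fact that, for $u_n,u\in W^{1,1}(\Omega)$,
$$u_n\to u\text{ in }L^1(\Omega)\quad\Longrightarrow\quad G(u)\le\liminf_nG(u_n)\le\liminf_nF(u_n).\tag{11}$$
To prove it, let $U\Subset\Omega$ and let $\rho_\delta$ be a mollifier of radius $\delta<\operatorname{dist}(U,\partial\Omega)$. Jensen's inequality gives $\int_Ug(\nabla(u_n*\rho_\delta))\le G(u_n)$. As $n\to\infty$, $\nabla(u_n*\rho_\delta)\to(\nabla u)*\rho_\delta$ uniformly on $U$. Now let $\delta\to0$, using Fatou's lemma, and then let $U\uparrow\Omega$.

**The case $G(u)=+\infty$.** Take any $u_n\in\varphi+C_c^\infty(\Omega)$ converging to $u$ strongly in $W^{1,1}(\Omega)$. By (11), $F(u_n)\to+\infty$. This sequence serves for both (a) and (b). From now on assume $G(u)<\infty$.

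**Part (a).** Take $v_n$ from Proposition 2, and apply Proposition 4 to $v_n$ with $\varepsilon=1/n$. We obtain $u_n\in\varphi+W_0^{1,\infty}(\Omega)$ with
$$\|u_n-v_n\|_\infty\le\frac1n,\qquad F(u_n)\le G(v_n)+\frac{(N+1)|\Omega|}{n}.$$
Thus $u_n\to u$ in $L^1(\Omega)$ and $\limsup_n F(u_n)\le G(u)$. By (11), $F(u_n)\to G(u)$. Since $u$ was arbitrary and $G\le F$,
$$\inf_{\varphi+W_0^{1,\infty}}F\le\inf_{\varphi+W_0^{1,1}}G\le\inf_{\varphi+W_0^{1,1}}F\le\inf_{\varphi+W_0^{1,\infty}}F .$$

**Part (b).** The energies $F(u_n)$ are bounded and $f\ge0$ is superlinear, so $(\nabla u_n)$ is bounded in $L^1$ and equi-integrable. By the Dunford–Pettis theorem it is relatively weakly compact in $L^1$. Since $u_n\to u$ in $L^1$, every weakly convergent subsequence has limit $\nabla u$. Hence $u_n\rightharpoonup u$ in $W^{1,1}(\Omega)$.

If $u$ is Lipschitz, take $v_n=u$ in part (a). Then $f(\nabla u_n)\le R(1+|\nabla u_n|)$ a.e., with $R$ independent of $n$. By superlinearity, $(\nabla u_n)$ is bounded in $L^\infty$. Since $u_n\to u$ uniformly, $u_n$ converges to $u$ weakly-∗ in $W^{1,\infty}(\Omega)$. ∎

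**Remark.** Superlinearity cannot be dropped in (b). Let $f(0)=0$ and $f(\xi)=1+|\xi|$ for $\xi\neq0$, so that $g(\xi)=|\xi|$. Suppose that $u_n\rightharpoonup u$ in $W^{1,1}$ and $F(u_n)\to G(u)$. Then (11) gives $|\{\nabla u_n\ne0\}|=F(u_n)-G(u_n)\to0$. Weakly convergent sequences in $L^1$ are equi-integrable, so this forces $\nabla u=0$.
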